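\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[The Gauss equation for Alexandrov spaces]{Alexandrov spaces with strictly convex boundary and the Gauss equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
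In a Riemannian manifold of sectional curvature at least $\kappa$, the Gauss equation shows that a boundary with second fundamental form at least $A\ge0$ has intrinsic curvature at least $\kappa+A^2$. For Alexandrov spaces the case $A=0$ is the boundary conjecture, which was recently proved by Lebedeva. We prove the inequality for all $A>0$ and all $\kappa\in\R$, with no regularity assumption on the space or on its boundary. The proof combines Lebedeva's penalised action with a minimum principle for the depth of its minimisers. The result characterises strictly convex boundaries: an Alexandrov space without boundary, of dimension at least two, is an $A$-convex boundary in curvature at least $\kappa$ if and only if it has curvature at least $\kappa+A^2$.
\end{abstract}

\maketitle

\section*{Introduction}

Alexander and Bishop \cite{AB06} extended the Gauss equation to metric spaces with an \emph{upper} curvature bound: a subspace of extrinsic curvature at most $A$ in a space of curvature at most $\kappa$ has intrinsic curvature at most $\kappa+A^2$. In \cite{AB10} they turned to spaces with a \emph{lower} curvature bound whose boundary has extrinsic curvature at least $A$, and obtained sharp estimates for the distance to the boundary. The Gauss equation itself, which predicts that such a boundary has intrinsic curvature at least $\kappa+A^2$, has been missing on this side of the theory.

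Already the case $A=0$ is the boundary conjecture of Burago, Gromov and Perelman \cite[\S13.4]{BGP}. It was known for convex hypersurfaces in Riemannian manifolds \cite{AKP08}, for leaf spaces \cite{GMP}, and for smoothable and polyhedral spaces \cite{Lsmooth,LV}, and it has now been proved in general by Lebedeva \cite{Lebedeva}. The conclusion of these theorems is the bound $\kappa$, however convex the boundary may be. When $\kappa\le0$, for instance, that bound does not control the intrinsic diameter of the boundary. Using the notion of $A$-convexity of Definition~\ref{def:convex}, we prove:

\medskip
\noindent\textbf{Theorem 1} (Theorem~\ref{thm:gauss}, informally).
\emph{If an Alexandrov space of curvature at least $\kappa$ has $A$-convex boundary, then the boundary has intrinsic curvature at least $\kappa+A^2$.}

\medskip
\noindent\textbf{Theorem 2} (Theorem~\ref{thm:converse}, informally).
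\emph{There is no other restriction: every Alexandrov space without boundary and of curvature at least $\kappa+A^2$ arises in this way.}

\medskip
Theorem~1 is the main result, and its proof builds on \cite{Lebedeva}. The intrinsic distance is approximated by the action $\int(|\dot x|^2+1+K^2g(x)^2)$ of a broken geodesic, where $g$ is a defining function of the boundary and $K$ is large. We take from \cite{Lebedeva} this action with its free traversal times, the initial chord, the choice of frames along a segment, the rule for varying the times, and the Lorentzian form preserved by that rule. We also use Lebedeva's theorem, to know that intrinsic distance functions are semiconcave.

The new point is the origin of the term $A^2$. Strict concavity of $g$ lowers the second variation along a field $U$ by $AK^2g|U|^2$, which is of no use if the minimiser comes too close to the boundary. We show that strict concavity also keeps it away: as the mesh tends to zero, $K^2g\ge A$ along the whole path. The two factors $A$ play the role of the two principal curvatures in the Gauss equation. The gain is then integrated by a Riccati comparison in curvature $\kappa+A^2$ (Lemma~\ref{lem:riccati}). Theorem~2 is a short consequence of the warped product theorem of Alexander and Bishop \cite{AB04}.

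\section{Preliminaries and definition of $A$-convexity}\label{sec:prelim}

\subsection{Preliminaries on Alexandrov geometry}\label{ss:prelim}

Our references for the general theory are \cite{BGP,AKP,Pet07}. Alexandrov spaces are complete, connected and finite-dimensional, and distances are written $|xy|$. ``Almost every'' refers to the Hausdorff measure of top dimension. Geodesics are minimising.

\medskip
\noindent\textbf{Comparison.}
Let $\sn_k$ solve $y''+ky=0$ with $y(0)=0$, $y'(0)=1$. Put $\cs_k=\sn_k'$, $\ct_k=\cs_k/\sn_k$ and $\md_k(s)=\int_0^s\sn_k$, so that
\[
-\ct_k'=\ct_k^2+k=\sn_k^{-2}>0 .
\]
By the globalisation theorem, a complete geodesic space has $\curv\ge k$ as soon as every point has a neighbourhood in which
\begin{equation}\label{eq:criterion}
(\md_k r)''\le\cs_k r,\qquad r(t)=|\gamma(t)Y|,
\end{equation}
holds distributionally for all points $Y$ and unit-speed geodesics $\gamma$; see \cite[Ch.~8]{AKP}.

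We write $\log_xy\in T_xX$ for a vector of length $|xy|$ in the direction of some geodesic from $x$ to $y$. Directions of geodesics are dense. If $\curv X\ge\kappa$, the \emph{hinge comparison} bounds $|yy'|$ by the distance between the endpoints of the model hinge with the same sides and angle as $(\log_xy,\log_xy')$. In particular, at scales small compared with $|\kappa|^{-1/2}$,
\begin{equation}\label{eq:hinge}
|x'y|^2\le|xy|^2-2\ip{\log_xy}{u}+2|u|^2,\qquad u=\log_xx'.
\end{equation}

\medskip
\noindent\textbf{Semiconcave functions.}
A locally Lipschitz function $f$ is \emph{$\lambda$-concave} if $f''\le\lambda$ along unit-speed geodesics, and \emph{semiconcave} if this holds locally with some $\lambda$. A point is \emph{regular} if its tangent cone is Euclidean. By Perelman's theorem \cite{PerDC} (see also \cite[\S1]{Pet11}), for a semiconcave $f$ almost every point $x$ is regular and carries a linear form $d_xf$ and a quadratic form $H$ such that
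\begin{equation}\label{eq:taylor}
f(x')=f(x)+d_xf(u)+H(u)+o(|u|^2),\qquad u=\log_xx'.
\end{equation}

\medskip
\noindent\textbf{Quasigeodesics and polar vectors.}
We use two facts about a space without boundary \cite[\S1.3, \S5 and Appendix]{Pet07}. Every direction is the initial direction of a unit-speed \emph{quasigeodesic}, along which all $\lambda$-concave functions are $\lambda$-concave. Every tangent vector $v$ at a point $x$ has a \emph{polar} vector $v^*$, with $|v^*|=|v|$, such that
\begin{equation}\label{eq:polar}
d_xf(v)+d_xf(v^*)\le0\qquad\text{for all semiconcave }f.
\end{equation}

\medskip
\noindent\textbf{The boundary.}
Let $\curv X\ge\kappa$, let $F=\partial X$, and let $d_F$ be the induced length metric, which is infinite between different components. We need the following results.
\begin{enumerate}
\item[(B1)] The double $DX$ of $X$ along $F$ is an Alexandrov space without boundary with $\curv\ge\kappa$ \cite{Per91}.
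\item[(B2)] Geodesics $\gamma$ of $(F,d_F)$ are quasigeodesics of $X$. In particular $\rho(t)=|x\gamma(t)|$ satisfies $(\md_\kappa\rho)''\le\cs_\kappa\rho$ for each $x\in X$ \cite[Thm.~1.1]{Pet97}.
\item[(B3)] For fixed $x\in F$, we have $d_F(x,y)/|xy|\to1$ as $y\to x$ in $F$. This follows by applying to the blow-ups at $x$ the local bi-Lipschitz equivalence of the two metrics \cite{PP93} and the convergence of intrinsic metrics of extremal subsets in the absence of collapse \cite[Thm.~1.2]{Pet97}.
\item[(B4)] If $\dim X\ge3$, each component of $(F,d_F)$ is an Alexandrov space with $\curv\ge\kappa$ \cite{Lebedeva}.
\end{enumerate}

\subsection{Definition of $A$-convexity}\label{ss:def}\,\\

\noindent\textbf{The smooth case.}
Let $f$ be the distance to the boundary of a Riemannian manifold. If $\II\ge A>A'>0$ at a boundary point, then $f-Cf^2$ is $(-A')$-concave and $1$-Lipschitz near that point for large $C$. Conversely, if a $1$-Lipschitz $(-A')$-concave function vanishes on the boundary, then the midpoint of a chord of length $2l$ is at distance at least $A'l^2/2$ from the boundary, so that a convex boundary has $\II\ge A'$. This description of a lower bound for $\II$ needs no smoothness.

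\begin{definition}\label{def:convex}
Let $A>0$. The boundary of an Alexandrov space $X$ is \emph{$A$-convex} if, for every $A'\in(0,A)$, each point of $\partial X$ has a neighbourhood in $X$ carrying a $1$-Lipschitz, $(-A')$-concave function $g\ge0$ that vanishes exactly on $\partial X$.
\end{definition}

Concavity refers here to geodesics of $X$, and not of its double.

\begin{rem}
The function $g$ need not be a function of the distance to the boundary. If $h\ge0$ is $(-\lambda)$-concave and $L$-Lipschitz and $h^{-1}(0)=\partial X$, then $\partial X$ is $\lambda/L$-convex.
\end{rem}

\begin{rem}[base angles]
In \cite{AB10} extrinsic curvature is measured by the angles between the boundary and its short chords. Suppose that it is at least $A=\ct_\kappa R$ in that sense, and let $f$ be the distance to the boundary. The concavity theorem of \cite{AB10} states that $y=\md_\kappa(R-f)$ satisfies $y''+\kappa y\ge1$ along unit-speed geodesics. The function $g=(\md_\kappa R-y)/\sn_\kappa R$ then shows that the boundary is $A$-convex.
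\end{rem}

\section{$A$-convex boundaries have curvature at least $\kappa+A^2$}\label{sec:gauss}

This section is devoted to the main theorem.

\begin{thm}\label{thm:gauss}
Let $\kappa\in\R$ and $A>0$. Let $X$ be an Alexandrov space of dimension $n\ge3$ with $\curv\ge\kappa$ and $A$-convex boundary. Then each component of $\partial X$, with its intrinsic metric, is an Alexandrov space with $\curv\ge\kappa+A^2$.
\end{thm}

The diameter and perimeter bounds for positively curved spaces \cite[\S3]{BGP} give at once the following.

\begin{cor}\label{cor:diam}
If moreover $k=\kappa+A^2>0$, each component of $\partial X$ is compact, has intrinsic diameter at most $\pi/\sqrt k$, and its geodesic triangles have perimeter at most $2\pi/\sqrt k$. Both bounds are attained by a ball in the model space.
\end{cor}

\subsection{Second variation and a Riccati comparison}\label{ss:lemmas}

We need a second variation formula for each segment of a broken geodesic. Petrunin's formula \cite{Pet98} applies to interior points of a geodesic, while our segments need not extend. The next lemma replaces it at generic pairs of points; its argument is that of \cite[\S6]{Lebedeva}. All distances in it are small compared with $|\kappa|^{-1/2}$. Put $\alpha_l=l\ct_\kappa l$, $\beta_l=l/\sn_\kappa l$ and
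\begin{align}
\Rc_l(u,v)&:=(\alpha_l-1)\bigl(|u^\perp|^2+|v^\perp|^2\bigr)+2(1-\beta_l)\ip{u^\perp}{v^\perp}\notag\\
&\phantom{:}=-\tfrac{\kappa l^2}{3}\bigl(|u^\perp|^2+\ip{u^\perp}{v^\perp}+|v^\perp|^2\bigr)+O(l^4)\bigl(|u^\perp|^2+|v^\perp|^2\bigr),\label{eq:Rl}
\end{align}
where $\perp$ denotes the component orthogonal to the segment.

\begin{lem}[generic segments]\label{lem:segment}\,
\begin{enumerate}
\item[(i)] Let $x\ne y$ be regular points, $l=|xy|$, and suppose that the squared distance has an expansion \eqref{eq:taylor} at $(x,y)\in X\times X$. Then $T_xX$ and $T_yX$ can be identified isometrically so that the geodesic from $x$ to $y$ has the same unit velocity $e$ at both ends and, for $u=\log_xx'$ and $v=\log_yy'$,
\[
|x'y'|^2\le|le+v-u|^2+\Rc_l(u,v)-2\ip{Nu}{v}+o(|u|^2+|v|^2),
\]
where $N$ is a nonnegative symmetric operator with $Ne=0$.
\item[(ii)] Let $\gamma$ be a unit-speed geodesic of $(F,d_F)$, let $x$ be regular, $\rho=|x\gamma(t)|$, and suppose that $|x\gamma(t)|^2$ has an expansion \eqref{eq:taylor} at $(x,t)$. Then there is $w\in T_xX$ with $|w|\ge1-C\rho^2$ such that
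\begin{multline*}
|x'\gamma(t+s)|^2\le\rho^2-2\ip{\log_x\gamma(t)}{u-sw}\\
+(1+C\rho^2)(|u|^2+s^2)-2s\ip uw+o(|u|^2+s^2),
\end{multline*}
where $C$ depends only on $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Differentiability implies that the geodesic is unique. Write the mixed term of the expansion as $-2\ip u{Sv}$, with $S:T_yX\to T_xX$ linear. For $|u|\le|v|$ the expansion gives
\[
|x'y'|^2-|xy'|^2\ge-2\ip{\log_xy+Sv}{u}-O(|u|^2)-o(|v|^2).
\]
Comparing with \eqref{eq:hinge}, applied to $y'$, we get
\[
\ip{\log_xy'-\log_xy-Sv}{u}\le O(|u|^2)+o(|v|^2).
\]
Take $u=\delta|v|e'$, where $e'$ runs over finitely many geodesic directions whose convex hull is a neighbourhood of $0$. Letting $v\to0$ and then $\delta\to0$ yields
\begin{equation}\label{eq:dlog}
\log_xy'=\log_xy+Sv+o(|v|).
\end{equation}
Let $e_x,e_y$ be the unit velocities at the two ends. Taking $y'$ on the segment gives $Se_y=e_x$, and exchanging $x$ and $y$ gives $S^*e_x=e_y$. Thus $S$ maps $e_y^\perp$ to $e_x^\perp$. The hinge comparison at $x$ and \eqref{eq:dlog} give
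\[
|v|^2\le\ip{Sv}{e_x}^2+\beta_l^{-2}|(Sv)^\perp|^2
\]
for geodesic directions $v$, hence for all $v$. So the singular values of $S$ on $e_y^\perp$ are at least $\beta_l$. Identify the tangent spaces by the orthogonal factor in the polar decomposition of $S$. Then $Se=e$, and $S=\beta_l+N$ on $e^\perp$ with $N\ge0$. Finally, by the hinge comparison the two unmixed terms of the expansion are at most $|u|^2+(\alpha_l-1)|u^\perp|^2$ and $|v|^2+(\alpha_l-1)|v^\perp|^2$. Adding up proves (i).

(ii) Write the mixed term as $-2s\ip uw$. The proof of \eqref{eq:dlog} gives
\[
\log_x\gamma(t+s)=\log_x\gamma(t)+sw+o(s),
\]
which determines the term linear in $s$. By (B3), $|\gamma(t)\gamma(t+s)|=|s|+o(s)$, so the hinge comparison gives $|w|\ge1-C\rho^2$. The unmixed terms are bounded by the hinge comparison and by (B2).
\end{proof}

The second lemma provides the variation field. It concerns only a linear differential equation in $\R^n$. The indefinite form $Q$ in its proof is a version of the Lorentzian form of \cite{Lebedeva}.

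\begin{lem}[Riccati comparison]\label{lem:riccati}
Let $K,T,\delta>0$ and $k\in\R$. On $[0,T]$, let $G>0$ be a continuous function, let $\nu$ be a bounded measurable map to $\R^n$, and let $p$ be a Lipschitz map to $\R^n$, such that
\[
p'=K^2G\,\nu,\qquad |p|^2=1+K^2G^2 .
\]
Suppose that $\lambda(s):=\ct_k(T+\delta-s)$ is finite and positive on $[0,T]$. Then for every $w\in\R^n$ there is $\sigma\in\R$, depending linearly on $w$, such that the solution of
\begin{equation}\label{eq:ode}
U'=-\frac{\ip\nu U}{G}\,p-\lambda V,\qquad V:=U-\ip Up\,p,\qquad U(0)=w+\sigma p(0),
\end{equation}
satisfies
\[
\int_0^T\bigl(\lambda^2|V|^2-k|U^\perp|^2\bigr)\,ds+\lambda(T)|U(T)|^2\ \le\ \lambda(0)|w^\perp|^2 .
\]
Here $U^\perp$ is the component orthogonal to $p(s)$, and $w^\perp$ that orthogonal to $p(0)$.
\end{lem}

\begin{proof}
Put $Q=|U|^2-\ip Up^2$. Since $|p|\ge1$ and $U^\perp=V^\perp$,
\begin{equation}\label{eq:sandwich}
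Q\le|U^\perp|^2\le|V|^2 .
\end{equation}
We have $\ip Vp=-K^2G^2\ip Up$, and therefore, for any initial value,
\[
Q'=2\ip V{U'}-2K^2G\ip Up\ip\nu U=-2\lambda|V|^2\le0 .
\]
The solution starting at $p(0)$ has $Q(0)=|p(0)|^2(1-|p(0)|^2)<0$. It thus has $Q(T)<0$, and so $\ip Up\ne0$ at $T$. Hence there is a unique $\sigma$, linear in $w$, for which the solution of \eqref{eq:ode} has $\ip Up=0$ at $T$. For this solution $Q(T)=|U(T)|^2$, while $Q(0)\le|w^\perp|^2$ by \eqref{eq:sandwich}. As $\lambda'=\lambda^2+k>0$, \eqref{eq:sandwich} also gives
\[
(\lambda Q)'+\lambda^2|V|^2-k|U^\perp|^2=(\lambda^2+k)Q-\lambda^2|V|^2-k|U^\perp|^2\le0 .
\]
It remains to integrate over $[0,T]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{ss:proof}

It is enough to prove $\curv\ge k$ for each $k<\kappa+A^2$. Fix such a $k$ and a point $x_*\in F$. After decreasing $A$ slightly, we may assume that on a ball $B(x_*,3R)$ there is a $1$-Lipschitz $(-A)$-concave function $g\ge0$ vanishing exactly on $F$. We take $R\le1$ with $100R^2(|\kappa|+|k|)\le1$, and write $\ball$ for the closed ball of radius $R$ about $x_*$.

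Let a point $Y\in F$ and a unit-speed geodesic $\gamma:I\to(F,d_F)$ lie within $d_F$-distance $R/10$ of $x_*$, and put $r(t)=d_F(\gamma(t),Y)$. We have to check \eqref{eq:criterion}. It is an equality if $\gamma$ passes through $Y$, so assume that $r>0$. By (B4) the function $r$ is semiconcave. It therefore suffices to prove
\begin{equation}\label{eq:goal}
r''(t_0)\le\ct_k r(t_0)\,\bigl(1-r'(t_0)^2\bigr)\qquad\text{for almost every }t_0\in I .
\end{equation}
There will be three parameters: a small $b>0$, a large $K$, and a number of segments $m$. We let $m\to\infty$ first, then $K\to\infty$, and finally $b\to0$.

\medskip
\noindent\textbf{Step 0 (the test function).}
Fix $O\in\ball$ with $g(O)>0$. For $b\in\{1,\frac12,\frac13,\dots\}$ put
\[
c=\bigl(b\,g(O)/4\bigr)^2,\qquad W(t)=2r(t)+b|\gamma(t)O|^2 .
\]
For $0<\eta\le1$ let $I_\eta$ be the set of $t\in I$ such that
\[
d_F(\gamma(t),x)\le\sqrt{1+c/2}\;|\gamma(t)x|\qquad\text{whenever }x\in F,\ |\gamma(t)x|\le\eta .
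\]
By (B3) the sets $I_{1/i}$ cover $I$. All but countably many points of any subset of $\R$ are accumulation points of that subset from both sides. Hence almost every $t_0$ has the following two properties: the semiconcave functions $r$ and $|\gamma O|^2$ have second-order expansions at $t_0$; and for every $b$ there is $\eta$ such that $t_0$ belongs to $I_\eta$ and is a two-sided accumulation point of $I_\eta$. Fix such a $t_0$, then $b<r(t_0)/2$, and the corresponding $\eta$. Constants in $O(b)$ may depend on $t_0$.

Let $\psi$ be the second-order Taylor polynomial of $W$ at $t_0$ minus $b(t-t_0)^2$. On a small interval $J$ around $t_0$ we have $\psi\le W$, with equality only at $t_0$, and
\begin{equation}\label{eq:psi}
\tfrac12\psi'=r'(t_0)+O(b),\qquad\tfrac12\psi''=r''(t_0)+O(b).
\end{equation}
For $x\in F\cap\ball$ and $\tau\ge0$ put
\[
L(t,\tau,x)=b|\gamma(t)O|^2+\frac{|\gamma(t)x|^2}{\tau}+(1+c)\tau+2d_F(x,Y),
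\]
with the convention $0/0=0$. If $t\in I_\eta$ and $\tau\le\eta^2/2$, then
\begin{equation}\label{eq:chord}
L(t,\tau,x)\ge W(t)+c\tau/2 .
\end{equation}
Indeed, for $|\gamma(t)x|\le\eta$ we have $|\gamma(t)x|^2/\tau+(1+c/2)\tau\ge2d_F(\gamma(t),x)$, and otherwise $|\gamma(t)x|^2/\tau\ge2\ge2r(t)$.

Choose a small positive $\tau_*\le\min(b,\eta^2/2)$, and then take for $J$ a sufficiently short closed interval with endpoints in $I_\eta$ and with $t_0$ in its interior. For $t\in J$, $\tau\le\tau_*$ and $x\in F\cap\ball$ we can arrange that
\begin{enumerate}
\item[(a)] $L(t,\tau,x)>\psi(t)$ if $t\in\partial J$ or $\tau=\tau_*$;
\item[(b)] if $|\gamma(t)x|^2\le\tau_*$, then $x\ne Y$, and every $T>0$ with $d_F(x,Y)^2/T+T\le2r(t)$ satisfies $|T-r(t_0)|<b$.
\end{enumerate}
For (a), apply \eqref{eq:chord} at the endpoints of $J$ and at $t_0$, and note that $L(\cdot,\tau_*,x)$ is continuous uniformly in $x$ wherever it is finite. For (b), the inequality reads $(T-r(t))^2\le r(t)^2-d_F(x,Y)^2$, and $d_F(x,Y)\to r(t_0)$ as $x\to\gamma(t_0)$ by (B3).

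\medskip
\noindent\textbf{Step 1 (the discrete action).}
Put $M=K/2$, $\omega_0(h)=m^{-4}/h$ and $\omega(h)=\sqrt m\,h^2+m^{-4}/h$. A \emph{configuration} consists of a parameter $t\in J$, vertices $x_{-1},x_0,\dots,x_m\in\ball$, and times $h_0\in(0,\tau_*]$, $h_1,\dots,h_m>0$. With $g_j=g(x_j)$, its action is
\begin{align*}
\E={}&M|x_{-1}\gamma(t)|^2+b|x_{-1}O|^2-\psi(t)+\frac{|x_{-1}x_0|^2}{h_0}+(1+c)h_0+\omega_0(h_0)\\
&+\sum_{j=1}^m\Bigl(\frac{|x_{j-1}x_j|^2}{h_j}+h_j\bigl(1+K^2g_{j-1}^2\bigr)+\omega(h_j)\Bigr)+M|x_mY|^2 .
\end{align*}
The sublevel sets of $\E$ are compact. Write $s_0=0$ and $s_j=h_1+\dots+h_j$. Fix $\theta>0$ with $|\kappa|\theta<A$ and $\kappa+A(A-|\kappa|\theta)\ge k$. We claim that, for all large $K$ and $m$, every configuration with $\E\le\min\E+1/m$ satisfies
\begin{equation}\label{eq:interior}
\begin{gathered}
t\notin\partial J,\qquad h_0<\tau_*,\qquad \max_j|x_*x_j|<R,\\
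|s_m-r(t_0)|<b,\qquad \max_j g_j<\theta .
\end{gathered}
\end{equation}

First take $t=t_0$, $x_{-1}=x_0=\gamma(t_0)$ and $h_0=1/m$, divide a geodesic of $F$ from $\gamma(t_0)$ to $Y$ into $m$ equal parts, and set $h_j=r(t_0)/m$. This shows that $\min\E\le o(1)$ as $m\to\infty$, uniformly in $K$. In particular, for the configurations in the claim, all the nonnegative terms of $\E$ have bounded sum, and
\begin{equation}\label{eq:mesh}
\max_{j\ge1}h_j=O(m^{-1/4}).
\end{equation}
Consider any sequence of such configurations with $K,m\to\infty$. The broken geodesics that visit $x_j$ at time $s_j$, $0\le j\le m$, have bounded energy. Along a subsequence, $t$ converges, $h_0\to\tau$, $s_m\to T$, and the paths converge uniformly to a path of some length $\ell$ from a point $x$ to $Y$. Moreover $x_{-1}\to\gamma(t)$. The limit path lies in $F$: if $T=0$ it is constant, and if $T>0$ we use $\sum h_jg_{j-1}^2=O(K^{-2})$. By lower semicontinuity,
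\[
b|\gamma(t)O|^2+\frac{|\gamma(t)x|^2}\tau+(1+c)\tau+\frac{\ell^2}T+T\ \le\ \psi(t)\ \le\ W(t).
\]
Since $\ell\ge d_F(x,Y)$, this gives $L(t,\tau,x)\le\psi(t)$. It also gives $|\gamma(t)x|^2\le\tau_*$ and $\ell^2/T+T\le2r(t)$, whence $\ell\le r(t)\le R/5$. By (a) and (b), the conditions \eqref{eq:interior} hold along the subsequence from some index on. This proves the claim.

\medskip
\noindent\textbf{Step 2 (first and second variation).}
From now on $K$ is large and fixed. Unless stated otherwise, $o(1)$ refers to $m\to\infty$, and constants in error terms that vanish in this limit may depend on $K$.

Using the folding map $DX\to X$, regard $\E$ as a function on a subset of $Z=(DX)^{m+2}\times\R^{m+2}$. It is semiconcave in the interior of this subset. Indeed, the folded squared distance is the minimum of two squared distances of $DX$. Joint semiconcavity in the two arguments follows from $|xy|^2=\min_q(2|xq|^2+2|qy|^2)$, and for $y=\gamma(t)$ from the same formula and (B2). The function $g^2$ is $2$-concave on $DX$: off $F$ because $g\ge0$ is concave and $1$-Lipschitz, and at a point $x\in F$ because $|x\,\cdot|^2$ is an upper support.

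By \eqref{eq:interior}, Lemma~\ref{lem:jensen} applies. After adding to $\E$ a squared distance function of $Z$ with a coefficient smaller than $m^{-2}$, we obtain a minimiser which still satisfies \eqref{eq:interior} and \eqref{eq:mesh} and avoids any given null set. We may thus assume that its vertices are regular points off $F$, that $g$ is differentiable at each $x_j$, with gradient $\nu_j$, and that Lemma~\ref{lem:segment} applies to each pair $(x_{j-1},x_j)$ and to $(x_{-1},t)$. Let $w$ be the vector given by part (ii) of that lemma. Part (i) identifies the tangent spaces at all the vertices, one after another, with a single copy of $\R^n$. Put
\[
p_j=\frac{\log_{x_{j-1}}x_j}{h_j},\quad y_\gamma=\log_{x_{-1}}\gamma(t),\quad y_O=\log_{x_{-1}}O,\quad y_Y=\log_{x_m}Y .
\]
We have $|\nu_j|\le1$ and, for $x'\in\ball$ and $u=\log_{x_j}x'$,
\begin{equation}\label{eq:support}
0\le g(x')\le g_j+\ip{\nu_j}u-\tfrac A2|u|^2 .
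\end{equation}
Squaring gives
\[
g(x')^2\le g_j^2+2g_j\ip{\nu_j}u+\ip{\nu_j}u^2-Ag_j|u|^2+O(|u|^3).
\]
Together with Lemma~\ref{lem:segment} and \eqref{eq:hinge}, this bounds the increment of the perturbed action from above by a polynomial of degree two in the displacements, up to terms of higher order. As geodesic directions are dense, the linear part of this polynomial vanishes and its quadratic part is nonnegative.

The first condition gives the following equations, each up to an error $O(m^{-2})$ caused by the perturbation. Here $1\le j\le m$.
\begin{gather}
p_0=-My_\gamma-by_O,\qquad p_j-p_{j-1}=h_jK^2g_{j-1}\nu_{j-1},\qquad p_m=My_Y,\label{eq:EL}\\
|p_0|^2=1+c+\omega_0'(h_0),\qquad |p_j|^2=1+K^2g_{j-1}^2+\omega'(h_j),\label{eq:times}\\
2M\ip{y_\gamma}w=\psi'(t).\label{eq:t}
\end{gather}
In particular $|p_0|^2\le1+c+o(1)$, all the $p_j$ are bounded uniformly in $m$, and $\rho=|y_\gamma|\le C/K$ for large $m$. Here and below, $C$ depends only on $\kappa$.

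For the second condition, vary $t$ by $1$, the vertex $x_j$ by $U_j$, where $U_{-1}=w$, and the time $h_j$ by $h_j\zeta_j$. Call the variation \emph{admissible} if, for $0\le j\le m$, the component of $U_j$ orthogonal to $p_j$ is a nonnegative multiple of that of $U_{j-1}$. The terms $-2\ip{Nu}v$ of Lemma~\ref{lem:segment} are then nonpositive and can be dropped. With $l_j=h_j|p_j|$ and $a_j=\ip{\nu_j}{U_j}$, we obtain
\begin{equation}\label{eq:second}
\begin{split}
\tfrac12\psi''\le{}&M(1-|w|^2)+C\bigl(b+K^{-1}\bigr)(1+|w|^2)+K|U_m|^2\\
&+\sum_{j=0}^m\frac{|U_j-U_{j-1}-h_j\zeta_jp_j|^2+\Rc_{l_j}(U_{j-1},U_j)}{h_j}\\
&+\sum_{j=1}^mh_jK^2\bigl(a_{j-1}^2+2\zeta_jg_{j-1}a_{j-1}-Ag_{j-1}|U_{j-1}|^2\bigr)+\mathrm{Err},
\end{split}
\end{equation}
where
\begin{align*}
\mathrm{Err}={}&\tfrac12\omega_0''(h_0)(h_0\zeta_0)^2+\tfrac12\sum_{j=1}^m\omega''(h_j)(h_j\zeta_j)^2\\
&+O(m^{-2})\Bigl(1+\sum_j|U_j|^2+\sum_j(h_j\zeta_j)^2\Bigr).
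\end{align*}

\medskip
\noindent\textbf{Step 3 (the limit equations).}
Interpolate the values $g_j$ and $p_j$ linearly between the times $s_j$, and consider the step function equal to $\nu_{j-1}$ on $(s_{j-1},s_j]$. Pass to a subsequence of $m$ along which $s_m\to T$, the two interpolants converge uniformly to Lipschitz functions $G\ge0$ and $p$ on $[0,T]$, and the step functions converge weakly-$*$ to some $\nu$. By \eqref{eq:EL}, $p'=K^2G\nu$.

Put $\xi_j=(g_j-g_{j-1})/h_j$ and $v_j=\ip{\nu_j}{p_j}$. Applying \eqref{eq:support} at both ends of the $j$th segment gives
\begin{equation}\label{eq:slopes}
v_j+\tfrac A2h_j|p_j|^2\ \le\ \xi_j\ \le\ \ip{\nu_{j-1}}{p_j}-\tfrac A2h_j|p_j|^2\qquad(0\le j\le m).
\end{equation}
For $j\ge1$, \eqref{eq:EL} gives $\ip{\nu_{j-1}}{p_j}\le v_{j-1}+h_jK^2g_{j-1}+O(m^{-2})$, and hence
\begin{equation}\label{eq:v}
v_j\le v_{j-1}+h_j\bigl(K^2g_{j-1}-A|p_j|^2\bigr)+O(m^{-2}).
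\end{equation}
The sequence $v_j$ is bounded, so \eqref{eq:v} bounds its total variation uniformly in $m$. The nonnegative numbers $\ip{\nu_{j-1}}{p_j}-v_j$ therefore have bounded sum, and by \eqref{eq:mesh}
\[
\sum_{j=1}^mh_j\bigl(\ip{\nu_{j-1}}{p_j}-v_j\bigr)\to0 .
\]
Thus the step functions with values $v_j$, $\xi_j$ and $\ip{\nu_{j-1}}{p_j}$ have the same weak limit, which is $G'=\ip\nu p$. Now \eqref{eq:v} yields
\begin{equation}\label{eq:G}
G''\le K^2G-A|p|^2,\qquad G'(0^+)\le\liminf v_0,\qquad G'(T^-)\ge\limsup v_m,
\end{equation}
the first inequality holding in the sense of distributions.

The equations for $p'$ and $G'$ show that $|p|^2-K^2G^2$ is a constant $E$. By \eqref{eq:times}, $\omega'(h_j)\to E-1$ uniformly in $j\ge1$. But $\omega'$ is increasing, $\min_{j\ge1}h_j\le s_m/m\le\max_{j\ge1}h_j$, and $\omega'(s_m/m)\to0$. Therefore $E=1$:
\begin{equation}\label{eq:energy}
|p|^2=1+K^2G^2 .
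\end{equation}
Finally, $\omega'(h_j)$ is the difference of the positive numbers $\mu_1=2\sqrt m\,h_j$ and $\mu_2=m^{-4}/h_j^2$. Since $\mu_1-\mu_2\to0$ and $\mu_1^2\mu_2=4m^{-3}\to0$, both tend to zero. Hence
\begin{equation}\label{eq:omega}
\max_{j\ge1}h_j\,\omega''(h_j)\to0 .
\end{equation}

\medskip
\noindent\textbf{Step 4 (the depth estimate).}
We prove that $h_0$ stays bounded away from zero as $m\to\infty$, that $|p(0)|^2=1+c$, and that
\begin{equation}\label{eq:depth}
K^2G\ge A\qquad\text{on }[0,T].
\end{equation}

\emph{The initial point.} By \eqref{eq:times} and \eqref{eq:energy}, $KG(0)\le\sqrt c$. Since $G''\le K^2G$,
\[
0\le G(T)\le G(0)\cosh KT+G'(0^+)\,\frac{\sinh KT}{K} .
\]
As $T\ge r(t_0)/2$, for large $K$ this gives $G'(0^+)\ge-2KG(0)\ge-2\sqrt c$. On the other hand, \eqref{eq:support} at $x_{-1}$ gives $\ip{\nu_{-1}}{y_\gamma}\ge-g_{-1}$ and $\ip{\nu_{-1}}{y_O}\ge g(O)-g_{-1}$. By \eqref{eq:slopes}, \eqref{eq:EL} and the choice of $c$,
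\[
v_0\le\ip{\nu_{-1}}{p_0}\le(M+b)g_{-1}-4\sqrt c+o(1).
\]
Using \eqref{eq:G} and $M+b\le K$, we get $Kg_{-1}\ge2\sqrt c-o(1)$. Consequently
\[
h_0|p_0|\ge g_{-1}-g_0\ge\sqrt c/K-o(1),
\]
and $h_0$ is bounded away from zero. Then $\omega_0'(h_0)\to0$, so $|p(0)|^2=1+c$ and $KG(0)=\sqrt c$. For large $K$ it follows that $K^2G(0)\ge A$.

\emph{The terminal point.} By \eqref{eq:EL} and by \eqref{eq:support} at $x_m$, applied to $x'=Y$,
\[
v_m=M\ip{\nu_m}{y_Y}+o(1)\ge M\Bigl(-g_m+\frac{A|p_m|^2}{2M^2}\Bigr)+o(1).
\]
Since $|p|\ge1$ and $M=K/2$, this and \eqref{eq:G} give
\begin{equation}\label{eq:robin}
G'(T^-)\ge M\bigl(2A/K^2-G(T)\bigr).
\end{equation}

\emph{The minimum principle.} Suppose that $\min G<A/K^2$. The minimum is not attained at $0$. It is not attained at $T$, since \eqref{eq:robin} would give $G'(T^-)>0$. It is not attained at an interior point, since by \eqref{eq:G} and $|p|\ge1$ the function $G$ would be strictly concave near that point. This contradiction proves \eqref{eq:depth}.

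Combining \eqref{eq:depth} with \eqref{eq:energy} and $G\le\theta$, we arrive at
\begin{equation}\label{eq:gauss}
\kappa|p|^2+AK^2G=\kappa+K^2G\,(A+\kappa G)\ \ge\ \kappa+A(A-|\kappa|\theta)\ \ge\ k .
\end{equation}

\medskip
\noindent\textbf{Step 5 (choice of the variation and conclusion).}
Let $\delta>0$ be the small solution of $\ct_k\delta=K$, and put $\lambda(s)=\ct_k(T+\delta-s)$. Then $\lambda(T)=K$, and $\lambda>0$ on $[0,T]$ by the choice of $R$. By Steps~3 and~4, Lemma~\ref{lem:riccati} applies. Let $\sigma$ be the number that it assigns to $w$, and set
\[
U_0=w+\sigma p_0,\qquad h_0\zeta_0=\sigma .
\]
For $j\ge1$ define recursively
\begin{gather*}
\zeta_j=-\frac{a_{j-1}}{g_{j-1}},\qquad V_j=U_{j-1}-\ip{U_{j-1}}{p_j}\,p_j,\\
U_j=U_{j-1}+h_j\bigl(\zeta_jp_j-\lambda(s_{j-1})V_j\bigr).
\end{gather*}
The vector $U_j-(1-h_j\lambda(s_{j-1}))U_{j-1}$ is a multiple of $p_j$, so the variation is admissible for large $m$.

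This recursion is a linear Euler scheme for \eqref{eq:ode}. By \eqref{eq:depth} its coefficients are bounded uniformly in $m$, and they converge weakly-$*$ to those of \eqref{eq:ode}. For a fixed vector $w$ its interpolated solutions are therefore uniformly Lipschitz, and every uniform limit solves \eqref{eq:ode} in integral form. By uniqueness they converge to the solution $U$. Our vector $w$ depends on $m$, but by linearity the error is $o(1)|w|$ in any case, and $\zeta_j=O(|w|)$ for $j\ge1$.

Now insert the variation in \eqref{eq:second}. By \eqref{eq:omega} and the lower bound for $h_0$, we have $\mathrm{Err}=o(1)(1+|w|^2)$. For $j=0$ the square vanishes and the curvature term is at most $Ch_0|w|^2\le Cb|w|^2$. For $j\ge1$ the square contributes $h_j\lambda(s_{j-1})^2|V_j|^2$, the curvature term contributes $-\kappa h_j|p_j|^2|U_{j-1}^\perp|^2+O(h_j^2)|w|^2$ by \eqref{eq:Rl}, and
\[
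a_{j-1}^2+2\zeta_jg_{j-1}a_{j-1}=-a_{j-1}^2\le0 .
\]
Up to $o(1)|w|^2$, the terms with $j\ge1$ and the term $K|U_m|^2$ thus add up to at most
\[
\int_0^T\Bigl(\lambda^2|V|^2-\bigl(\kappa|p|^2+AK^2G\bigr)|U^\perp|^2\Bigr)ds+\lambda(T)|U(T)|^2 .
\]
By \eqref{eq:gauss} and Lemma~\ref{lem:riccati}, this is at most $\lambda(0)|w^\perp|^2$. For each large $K$, choose $m$ so large that all the errors are absorbed by the term $C/K$. We obtain
\begin{equation}\label{eq:final}
\tfrac12\psi''\le M(1-|w|^2)+\lambda(0)\Bigl(|w|^2-\frac{\ip w{p_0}^2}{1+c}\Bigr)+C\bigl(b+K^{-1}\bigr)(1+|w|^2).
\end{equation}

Let $K\to\infty$. Then $\delta\to0$, and $\lambda(0)=\ct_kr(t_0)+O(b)$ for large $K$. Lemma~\ref{lem:segment}(ii) gives $|w|\ge1-C/K^2$, so that $M(1-|w|^2)\le C/K$. As $\psi''$ is a fixed number and $M\to\infty$, inequality \eqref{eq:final} also forces $\limsup|w|\le1$. Hence $|w|\to1$. By \eqref{eq:EL}, \eqref{eq:t} and \eqref{eq:psi},
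\[
\ip w{p_0}=-\tfrac12\psi'(t)+O(b)=-r'(t_0)+O(b).
\]
Therefore \eqref{eq:final} and \eqref{eq:psi} give
\[
r''(t_0)\le\ct_kr(t_0)\,\bigl(1-r'(t_0)^2\bigr)+O(b).
\]
Letting $b\to0$ proves \eqref{eq:goal}, and with it the theorem. \qed

\begin{rem}
For a Euclidean ball of radius $1/A$, the penalised paths run, away from their endpoints, along circles at depth $(A+o(1))/K^2$ as $K\to\infty$. So \eqref{eq:depth} is sharp. For a smooth hypersurface, $K^2G$ approximates the normal curvature of the geodesic.
\end{rem}

\section{Spaces with curvature at least $\kappa+A^2$ are $A$-convex boundaries}\label{sec:converse}

We now show that Theorem~\ref{thm:gauss} says everything that $A$-convexity implies about the intrinsic metric of the boundary.

\begin{thm}\label{thm:converse}
Let $\kappa\in\R$ and $A>0$, and let $F$ be an Alexandrov space without boundary, of dimension at least two. The following are equivalent.
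\begin{enumerate}
\item[(i)] $F$ has $\curv\ge\kappa+A^2$.
\item[(ii)] $F$ is isometric to the boundary, with its intrinsic metric, of an Alexandrov space with $\curv\ge\kappa$ and $A$-convex boundary.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is Theorem~\ref{thm:gauss}. Assume (i), and put $k=\kappa+A^2$ and $\varphi=\cs_\kappa-A\sn_\kappa$. Then
\[
\varphi''+\kappa\varphi=0,\qquad\varphi(0)=1,\qquad\varphi'(0)=-A,\qquad\varphi'^2+\kappa\varphi^2=k .
\]
If $k>0$, let $D=[0,s_*]$, where $s_*$ is the first positive zero of $\varphi$. If $k\le0$, then $\varphi>0$ on $D=[0,\infty)$.

We use the warped product theorem \cite[Thm.~1.2]{AB04} in the following special case. Suppose that the even extension of $\varphi$ to $D\cup(-D)$ satisfies $\varphi''+\kappa\varphi\le0$. Suppose also that $F$ has $\curv\ge\varphi'(s_*)^2$ if $\varphi$ vanishes at $s_*$, and $\curv\ge\kappa\inf\varphi^2$ if $\varphi$ has no zero. Then $X=D\times_\varphi F$ has $\curv\ge\kappa$. The first hypothesis holds because $\varphi'(0)<0$, and in both cases the required bound for $F$ equals $k$.

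Since $F$ has no boundary, $\partial X=\{0\}\times F$, and its intrinsic metric is that of $F$. Let $g(s,x)=\int_0^s\varphi$. This function vanishes exactly on $\partial X$ and is $1$-Lipschitz near $\partial X$. The $D$-component of a geodesic of $X$ is that of a geodesic of the same speed in the surface $D\times_\varphi\R$, by fibre independence \cite{AB04}. On that surface the Hessian of $g$ is $\varphi'(s)$ times the metric. Hence $g''=\varphi'(s)$ along unit-speed geodesics near $\partial X$. As $\varphi'(0)=-A$, the boundary is $A$-convex.
\end{proof}

\appendix

\section{Minimum points and null sets}\label{app:jensen}

We prove the genericity statement used in Step~2. It is a version of Jensen's lemma \cite{Jensen}, with squared distances as perturbations in the manner of Cabr\'e \cite{Cabre}. Related perturbation arguments in Alexandrov spaces go back to Petrunin; see \cite{ZZ} and \cite[\S5]{Lebedeva}.

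\begin{lem}[a minimum can be moved off a null set]\label{lem:jensen}
Let $Z$ be an Alexandrov space without boundary, and let $\Phi$ be a semiconcave function on an open set $\Omega\subset Z$. Suppose that $\Phi$ attains its minimum at $z_*$ and that $\mathcal S=\{\Phi\le\Phi(z_*)+\eta\}$ is compact for some $\eta>0$. Let $\mathcal N\subset Z$ be a null set and $0<\varepsilon<\eta$. Then there is $y\in B(z_*,1)$ such that $\Phi_y=\Phi+\varepsilon|y\,\cdot|^2$ attains its minimum over $\Omega$ at a point of $\mathcal S\setminus\mathcal N$.
\end{lem}

\begin{proof}
For each $y\in B(z_*,1)$, comparison with $z_*$ shows that $\Phi_y$ attains its minimum, and only in $\mathcal S$. Choose $\delta,\Lambda>0$ such that the $3\delta$-neighbourhood of $\mathcal S$ lies in $\Omega$ and all the $\Phi_y$ are $\Lambda$-concave there.

Let $z$ be a minimum point of $\Phi_y$. Then $d_z\Phi_y\ge0$, and hence $d_z\Phi_y=0$ by \eqref{eq:polar}. So equality holds in \eqref{eq:polar} for each of the two summands of $\Phi_y$. Put $f=|y\,\cdot|^2$. By the first variation formula, $d_zf(v)=-2\max\ip{a'}v$, where $a'$ runs over all logarithms of $y$ at $z$. For one such logarithm $a$ we get $d_zf(a^*)=-d_zf(a)=2|a|^2$, so every logarithm of $y$ is opposite to $a^*$. By the splitting theorem, $a$ lies in the Euclidean factor of $T_zZ$ and is the only logarithm. In particular $d_zf=-2\ip a\cdot$, and $a$ can be subtracted from any tangent vector at $z$.

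Let $z'$ be a minimum point of $\Phi_{y'}$, with $s=|zz'|<\delta$. Since $d_{z'}\Phi_{y'}=0$, we have $\Phi_{y'}(z)\le\min\Phi_{y'}+\Lambda s^2/2$. Following a quasigeodesic from $z$ in a unit direction $v$ for time $s$, we find
\[
\min\Phi_{y'}\le\Phi_{y'}(z)+s\,d_z\Phi_{y'}(v)+\Lambda s^2/2 .
\]
Thus $d_z\Phi_{y'}(v)\ge-\Lambda s|v|$ for all $v\in T_zZ$; this also holds when $s=0$. Now take $a'=\log_zy'$ and $v=a'-a$. Then
\[
-\Lambda s|v|\le d_z\Phi_{y'}(v)-d_z\Phi_y(v)\le-2\varepsilon\bigl(\ip{a'}v-\ip av\bigr)=-2\varepsilon|v|^2 .
\]
By the hinge comparison, $|yy'|\le C'|v|\le C'\Lambda|zz'|/(2\varepsilon)$, where $C'$ depends only on the curvature bound and on the diameter of $\mathcal S$.

It follows that $y$ is determined by $z$ and is a locally Lipschitz function of $z$ on the set of all these minimum points. Its image is the ball $B(z_*,1)$, which has positive measure. Hence that set is not contained in $\mathcal N$.
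\end{proof}

\end{document}
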